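\documentclass[a4paper,10pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the Tate-Shafarevich group of Abelian varieties with bad reduction over higher dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

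\begin{document}
\maketitle

\begin{abstract}
We show that the Tate-Shafarevich group of an Abelian variety with semi-Abelian reduction over a regular base is determined by the points of codimension $1$. For arbitrary reduction, over a ground field which is finite or of characteristic $0$, this holds up to finite index on all sufficiently high models. Apart from the characteristic, the primes which can divide this index for an Abelian variety of dimension $g$ are exactly those $\leq g+1$.
\end{abstract}

\section{Introduction}

Let $X$ be a normal integral scheme with function field $K$ and generic point $j\colon \Spec K \to X$, and let $A$ be an Abelian variety over $K$. The $A$-torsors which have a rational point \'etale locally on $X$ form the Tate-Shafarevich group
\[
 \Sha(A/X) := \HH^1(X,j_*A) = \ker\Big(\HH^1(K,A) \to \prod_{x \in X}\HH^1(K_x^{nr},A)\Big),
\]
where $K_x^{nr} = \Quot(\Ocal_{X,x}^{sh})$. If $X$ is a curve, the local conditions are indexed by discrete valuations of $K$. In higher dimension, only the set $X^{(1)}$ of codimension-$1$ points gives conditions of this kind. They define the a priori larger group
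\[
 \Sha^{(1)}(A/X) := \ker\Big(\HH^1(K,A) \to \prod_{x \in X^{(1)}}\HH^1(K_x^{nr},A)\Big).
\]
In this article we study the equality
\begin{equation}\label{eq:purity}
 \Sha(A/X) = \Sha^{(1)}(A/X)
\end{equation}
\emph{without assuming good reduction}.

Keller \cite[Theorem~4.5]{Kel16} proved \eqref{eq:purity} for Jacobians of smooth relative curves with a section over smooth projective varieties over finitely generated fields, away from the characteristic if $\dim X > 2$. He extended this to all Abelian schemes in \cite[Theorem~2.6]{Kel22}. For Abelian schemes over regular bases, it is now known for all torsion, see \cite[(4.2.0.1)]{BCS}. For bad reduction, the closest work known to us is that of Dolgachev and Gross \cite[\S3]{DG} on elliptic curves over surfaces in characteristic $0$. On Miranda models, they find local obstructions only at collisions of Kodaira types $I_a + I_b^*$ with $a$ even and $I_0^* + III$.

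Section~2 contains preliminaries. In section~3, we prove \eqref{eq:purity} whenever $X$ is regular Noetherian and $A$ extends to a \emph{semi-Abelian} scheme over $X$ (Theorem~\ref{thm:semiabelian}). There is no restriction on the dimensions, on the characteristic, on the order of the torsors or on the singularities of the degeneration locus. We also allow excellent local complete intersections which are regular in codimension $\leq 3$. Purity for finite flat group schemes reduces the problem to certain Kummer classes coming from the toric part. These are ramified, and we show with Mumford's construction that they nevertheless give trivial $A$-torsors.

In section~4, the Abelian variety $A$ is arbitrary of dimension $g$, and $K$ is finitely generated over a field $k$ of characteristic $p \geq 0$. If $k$ is infinite and $p>0$, we disregard $p$-torsion. In section~4.1, we show that the two sides of \eqref{eq:purity} do not depend on the normal projective model $X$ once it is sufficiently high, and that
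\[
 \Delta(A/K) := \Sha^{(1)}(A/X)/\Sha(A/X)
\]
is then \emph{finite}. In section~4.2, we show for primes $\ell \neq p$ that
\[
 \Delta(A/K)[\ell^\infty] = 0 \quad\text{if } \ell > g+1.
\]
In section~4.3, we show that this bound is optimal for every $g$: for each prime $\ell \leq g+1$ different from $p$, there is an example in which the $\ell$-part of \eqref{eq:purity} fails on \emph{every} model.

For $k$ finite, two questions remain open. First, we do not find the optimal bound for the prime $p$ itself (Remark~\ref{rem:p}). Second, we do not know whether the index is finite on all models. This would imply the finiteness of Tate-Shafarevich groups over all global function fields (Proposition~\ref{prop:plane}), which we do not prove.

\paragraph{Notation.}
Cohomology is \'etale cohomology, except that we use flat cohomology for finite group schemes. We write $M[n]$ for the kernel of multiplication by $n$ and $M[\ell^\infty]$ for the $\ell$-primary part. A semi-Abelian scheme is a smooth separated commutative group scheme of finite presentation whose fibres are extensions of Abelian varieties by tori. Base changes of $A$ are again denoted by $A$, and we often write $R$ for $\Spec R$. The normalisation of $X$ in a finite extension $K'/K$ is denoted by $X_{K'}$.

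\section{Local triviality of torsors}

Let $X$, $K$ and $A$ be as above. We call $\xi \in \HH^1(K,A)$ \textbf{trivial at} $x \in X$ if it vanishes over $K_x^{nr}$. Every class is trivial at the generic point.

\begin{lemma}\label{lem:basic}
(a) $\HH^1(X,j_*A)$ is the group of classes which are trivial at all points of $X$. The set of points at which a given class is trivial is open.

(b) Let $f\colon X' \to X$ be a dominant morphism of normal integral schemes. If $\xi$ is trivial at $f(x')$, its pullback is trivial at $x'$.

(c) Let $K'/K$ be finite of degree $d$. If $\xi_{K'}$ is trivial at all points of $X_{K'}$ above $x$, then $d\xi$ is trivial at $x$.
\end{lemma}
\begin{proof}
(a) Use the exact sequence $0 \to \HH^1(X,j_*A) \to \HH^1(K,A) \to \HH^0(X,\mathrm{R}^1j_*A)$. The stalks of $\mathrm{R}^1j_*A$ are the groups $\HH^1(K_x^{nr},A)$, and the support of a section is closed.

(b) The morphism $f$ induces an injection of strict Henselisations.

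(c) Normalisation commutes with \'etale base change, so $K' \otimes_K K_x^{nr}$ is a product of fields of the form $(K')_{x'}^{nr}$ with $x'$ above $x$. Hence over $K_x^{nr}$ the torsor has a zero-cycle of degree $d$, and its class is killed by $d$.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $R$ be an excellent normal strictly Henselian local domain with quotient field $K$. Then $\HH^1(K,A) \to \HH^1(\Quot(\hat R),A)$ is injective and maps $\Sha^{(1)}(A/R)$ into $\Sha^{(1)}(A/\hat R)$.
\end{lemma}
\begin{proof}
The ring $\hat R$ is a normal domain. An $A$-torsor is projective over $K$, so it is defined by homogeneous equations over $R$. By Artin approximation \cite[Tag~07QY]{Stacks}, a non-zero solution in $\hat R$ gives a non-zero solution in $R$. The second claim follows from Lemma~\ref{lem:basic}\,(b), since by flatness a prime of height $1$ of $\hat R$ lies over a prime of height $\leq 1$.
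\end{proof}

Let $H/X$ be a finite flat commutative group scheme. We call $c \in \HH^1(K,H)$ \textbf{integral at} $x$ if its image over $K_x^{nr}$ comes from $\HH^1(\Ocal_{X,x}^{sh},H)$. The next lemma is a form of the purity theorem of \v{C}esnavi\v{c}ius and Scholze. For regular schemes it goes back to Moret-Bailly \cite{MB}.

\begin{lemma}\label{lem:flatpurity}
Let $X$ be a Noetherian integral local complete intersection which is regular in codimension $\leq 2$. A class in $\HH^1(K,H)$ which is integral at all $x \in X^{(1)}$ comes from $\HH^1(X,H)$.
\end{lemma}
\begin{proof}
The scheme of isomorphisms between two $H$-torsors is finite over the base. So over a normal base, every generic isomorphism extends uniquely. Hence extensions of the given torsor glue in the \'etale topology. There is therefore a largest open $U \subseteq X$ over which it extends, and $X^{(1)} \subseteq U$.

Suppose $x$ is a generic point of $X \setminus U$. Then $\Ocal_{X,x}$ is regular of dimension $2$ or a complete intersection of dimension $\geq 3$. In both cases $\HH^2_\m(\Ocal_{X,x},H) = 0$ by \cite[Theorem~1.1.1]{CS}. So the torsor extends from the punctured spectrum to $\Ocal_{X,x}$, and then to a neighbourhood of $x$, a contradiction.
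\end{proof}

\section{Semi-Abelian reduction}

The aim of this section is the following result.

\begin{theorem}\label{thm:semiabelian}
Let $X$ be a Noetherian integral scheme. Assume that $X$ is regular, or that $X$ is an excellent local complete intersection which is regular in codimension $\leq 3$. Let $G/X$ be a semi-Abelian scheme whose generic fibre $A$ is an Abelian variety. Then
\[
 \HH^1(X,j_*A) = \ker\Big(\HH^1(K,A) \to \prod_{x \in S}\HH^1(K_x^{nr},A)\Big)
\]
for every subset $S \subseteq X$ which meets all prime divisors, in particular for $S = X^{(1)}$.
\end{theorem}

If $X$ is regular and $G$ is an Abelian scheme, then $j_*A = G$ by \cite[Theorem~3.3]{Kel16}, so the left hand side is the group studied there.

\subsection{Mumford's construction}

In this subsection, $(R,\m)$ is a complete normal Noetherian local domain with separably closed residue field and quotient field $K$, and $G/R$ is a semi-Abelian scheme with Abelian generic fibre $A$. Formal completions are taken along $\m$.

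By \cite[Chapter~II and Chapter~III, \S7]{FC}, the scheme $G$, equipped with a suitable ample sheaf, arises from degeneration data by Mumford's construction \cite{Mum}. We use the following properties of this construction. For (D1) and (D2) see \cite[Chapter~II and Chapter~III, \S2]{FC}, for (D3) see \cite[Chapter~III, \S\S5 and~7]{FC}, and for (D4) and (D5) see \cite[Chapter~III, \S\S3 and~4]{FC}.

\begin{itemize}
\item[(D1)] There is an extension $0 \to T \to \tilde G \to B \to 0$ of an Abelian $R$-scheme by a split torus, together with an identification of the formal completions of the groups $\tilde G$ and $G$. This identifies the finite flat group scheme $\tilde G[n]$ with an open and closed subgroup scheme of $G[n]$.

\item[(D2)] There are a lattice $Y$ and a homomorphism $\iota\colon Y \to \tilde G(K)$ whose projection to $B(K)$ has values in $B(R)$. So $\iota(y) = g_yt_y$ with $g_y \in \tilde G(R)$ and $t_y \in T(K)$. For $\chi$ in the character group $X^*(T)$, put
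\[
 q(y,\chi) := \chi(t_y) \in K^\times/R^\times .
\]
There is an injection $\varphi\colon Y \to X^*(T)$ with finite cokernel such that the bilinear pairing $q(y,\varphi(y'))$ is symmetric and $q(y,\varphi(y)) \in \m$ for $y \neq 0$.

\item[(D3)] For every $n \geq 1$, there is an exact sequence $0 \to \tilde G[n]_K \to A[n] \to Y/nY \to 0$. Its connecting homomorphism sends $y$ to $\delta_n(\iota(y))$, where $\delta_n\colon \tilde G(K) \to \HH^1(K,\tilde G[n])$ is the Kummer map.

\item[(D4)] There is an integral separated $R$-scheme $\tilde P$, locally of finite type, which contains $\tilde G$ as an open subscheme (a relatively complete model). The translation actions of $T$ on $\tilde G$ and of $Y$ on $\tilde G_K$ extend to $\tilde P$. There is a projective $R$-scheme $P$ with $P_K = A$ which contains $G$ as an open subscheme. Its formal completion is the quotient of that of $\tilde P$ by the free action of $Y$, and the quotient map extends the identification in (D1).

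\item[(D5)] Let $F/K$ be finite, $z \in T(F)$, and $V$ a valuation ring of $F$ containing $R$. Assume that for every $\chi \in X^*(T)$ there is a $y \in Y$ with $q(y,\chi)\chi(z) \in V$. Then $z$ extends to a $V$-point of $\tilde P$.
\end{itemize}

Property (D5) is the completeness condition in the definition of a relatively complete model. In \cite{FC} it is stated for valuations of the function field of $\tilde G$. To get the form above, choose a valuation of this field centred at the closed point of the smooth scheme $\tilde G_K$ underlying $z$, with the same residue field as that point, and compose it with the valuation given by $V$. The composite has its centre on the zero section of $B$. There the sheaf of functions of weight $\chi$ has a local generator which restricts to $\chi$ on $T$, so the condition of \cite{FC} becomes the one in (D5).

For a prime element $\pi \in R$ with valuation $v_\pi$ and for $y \in Y$, define a cocharacter $b_\pi(y)\colon \mathbf{G}_m \to T$ by
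\[
 \langle\chi,b_\pi(y)\rangle = v_\pi(q(y,\chi)).
\]
The following lemma is the main point of the proof. The device of taking closures in $\tilde P$ and algebraising is the one Mumford uses for homomorphisms and torsion points.

\begin{lemma}\label{lem:toric}
Let $\lambda = b_\pi(y)$. For every $n \geq 1$, the class $\delta_n(\lambda(\pi))$ maps to $0$ in $\HH^1(K,A)$.
\end{lemma}
\begin{proof}
Let $F = K[u]/(u^n-\pi)$, which is a field. Then $\delta_n(\lambda(\pi))$ is the pushforward of the $\mu_n$-torsor $\Spec F$ along $\lambda\colon \mu_n \to \tilde G[n]$. It therefore suffices to construct a $\mu_n$-equivariant $K$-morphism $\Spec F \to A$, where $\mu_n$ acts on $A$ by translations through $\lambda$. We start from the equivariant morphism $z := \lambda(u)\colon \Spec F \to T_K \subseteq \tilde P$.

\textbf{Step 1: The schematic image $Z \subseteq \tilde P$ of $z$ is proper over $R$.}
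We claim that for every $\chi$ there is a $y' \in Y$ with
\begin{equation}\label{eq:bounded}
 q(y',\chi) \in \pi^{|\langle\chi,\lambda\rangle|}R.
\end{equation}
If $\langle\chi,\lambda\rangle = 0$, take $y' = 0$. Otherwise choose $y_1$ and $m>0$ with $\varphi(y_1) = m\chi$. Then $q(y_1,\chi)^m \in R$ by (D2), so $q(y_1,\chi) \in R$ by normality. The symmetric form $\beta := v_\pi(q(-,\varphi(-)))$ is positive semidefinite, and $\beta(y,y_1) = m\langle\chi,\lambda\rangle \neq 0$. The Cauchy-Schwarz inequality gives $\beta(y_1,y_1) > 0$, that is, $q(y_1,\chi) \in \pi R$. So a multiple of $y_1$ satisfies \eqref{eq:bounded}.

One has $\chi(z) = u^{\langle\chi,\lambda\rangle}$, and $u$ divides $\pi$ in every valuation ring $V \supseteq R$ of $F$. By \eqref{eq:bounded} and (D5), every such $V$ has a centre on $Z$. The Riemann-Zariski space of these $V$ is quasi-compact and maps continuously onto $Z$. Hence $Z$ is of finite type over $R$, and it is proper by the valuative criterion.

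\textbf{Step 2: Algebraisation.}
Let $\mu_n$ act on $\tilde P$ through $\lambda$. Since $\mu_n$ is flat over $R$, it preserves $Z$. Its action commutes with that of $Y$, because this holds on $\tilde G_K$ and $\mu_n \times \tilde G_K$ is schematically dense in $\mu_n \times \tilde P$. So it descends to the formal completion of $P$, and the formal completion of $Z$ maps equivariantly to that of $P$. Formal completion is fully faithful on proper $R$-schemes \cite[Th\'eor\`eme~5.4.1]{EGAIII}. We obtain an action of $\mu_n$ on $P$ and an equivariant morphism $Z \to P$.

\textbf{Step 3: The action on $G \subseteq P$ is translation.}
The action and the translation are two morphisms $\mu_n \times G \to P$. By (D4) they agree on formal completions, hence on an open neighbourhood $W$ of the closed fibre. The projection $\mu_n \times G \to \mu_n$ is smooth with integral fibres. The image of $W$ is open and contains all closed points, so $W$ meets every fibre. Thus $W$ is schematically dense, and the two morphisms are equal.

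Now $\Spec F \to Z_K \to P_K = A$ is the required morphism.
\end{proof}

\subsection{Comparison with the points of codimension 1}

\begin{proposition}\label{prop:local}
In the situation of section~3.1, assume that $R$ is a complete intersection which is regular in codimension $\leq 3$. Then $\Sha^{(1)}(A/R) = 0$.
\end{proposition}
\begin{proof}
The ring $R$ is factorial by \cite[Exp.~XI, Corollaire~3.14]{SGA2}. Let $\pi$ run through representatives of its prime elements. Put $O_\pi = R_{(\pi)}^{sh}$ and $F_\pi = \Quot(O_\pi)$. Let $\xi \in \Sha^{(1)}(A/R)$.

\textbf{Step 1: For some $n$, the class $\xi$ has a lift $c \in \HH^1(K,A[n])$ which over every $F_\pi$ comes from $\HH^1(O_\pi,\tilde G[n])$.}
Over $O_\pi$, the scheme $G$ is the identity component of the N\'eron model \cite[\S7.4, Proposition~3]{BLR}. So the groups $A(F_\pi)/G(O_\pi)$ are finite, and almost all of them vanish. Choose $m \geq 1$ killing all of them.

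Lift $\xi$ to some $c_0 \in \HH^1(K,A[n_0])$. Over $F_\pi$, this is the Kummer class of a point $a_\pi \in A(F_\pi)$. Let $n = mn_0$ and let $c$ be the image of $c_0$. Over $F_\pi$, it is the Kummer class of $ma_\pi \in G(O_\pi)$, so it extends to the $G[n]$-torsor $[n]^{-1}(ma_\pi)$ over $O_\pi$. Since $\tilde G[n]$ is open in the flat group scheme $G[n]$, the quotient of this torsor by $\tilde G[n]$ is \'etale and surjective over $O_\pi$. Hence the quotient has a section, which reduces the structure group to $\tilde G[n]$.

\textbf{Step 2: Removing the ramification.}
The image of $c$ in $\HH^1(K,Y/nY)$ vanishes over every $F_\pi$. By Lemma~\ref{lem:flatpurity}, it comes from $\HH^1(R,Y/nY) = 0$. So $c$ lifts to some $c' \in \HH^1(K,\tilde G[n])$.

By Step~1 and (D3), there are $y_\pi \in Y$ such that $c' - \delta_n(\iota(y_\pi))$ is integral at $\pi$. Put $\lambda_\pi = b_\pi(y_\pi)$. By the definition of $b_\pi$, the points $\iota(y_\pi)$ and $\lambda_\pi(\pi)$ differ by an element of $\tilde G(O_\pi)$. So $c' - \delta_n(\lambda_\pi(\pi))$ is integral at $\pi$ as well. The class $\delta_n(\lambda_\pi(\pi))$ is integral at every other prime element, and $b_\pi = 0$ for almost all $\pi$. Hence
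\[
 c'' := c' - \sum_\pi \delta_n(\lambda_\pi(\pi))
\]
is well defined and integral at every $\pi$.

\textbf{Step 3: Conclusion.}
By Lemma~\ref{lem:toric}, the image of $c''$ in $\HH^1(K,A)$ is still $\xi$. By Lemma~\ref{lem:flatpurity}, $c''$ comes from $\HH^1(R,\tilde G[n])$. So $\xi$ comes from $\HH^1(R,G)$, which vanishes as $G$ is smooth and $R$ is strictly Henselian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semiabelian}]
By Lemma~\ref{lem:basic}\,(a), a class which is trivial at the points of $S$ is trivial at those of $X^{(1)}$. So it suffices to show $\Sha^{(1)}(A/R) = 0$ for $R = \Ocal_{X,x}^{sh}$ and every $x \in X$. If $X$ is excellent, so is $R$, and $\hat R$ is again a complete intersection which is regular in codimension $\leq 3$. In this case Lemma~\ref{lem:completion} and Proposition~\ref{prop:local} give the claim.

Now let $R$ be regular, but not necessarily excellent, and let $\xi \in \Sha^{(1)}(A/R)$. Choose a product $h = \pi_1\cdots\pi_r$ of prime elements such that, over $R[1/h]$, the scheme $G$ is Abelian and $\xi$ extends to a torsor $\mathscr{P}$. For each $i$ there is an \'etale $R$-algebra $B_i$ with $B_i/\pi_iB_i \neq 0$ and a point in $\mathscr{P}(B_i[1/h])$.

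By \cite{Pop}, every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\Z$. Localising and passing to strict Henselisations, we write $R$ as a filtered colimit of excellent strictly Henselian regular local rings $R_\alpha$ along local homomorphisms. The data $G$, $\pi_i$, $\mathscr{P}$, $B_i$ and the chosen points descend to some $R_\alpha$. Here one uses that being semi-Abelian is a constructible condition on the fibres.

As $R_\alpha \to R$ is local, the $\pi_i$ are irreducible, hence prime, in $R_\alpha$. The descended torsor is trivial at each $(\pi_i)$, because a non-empty \'etale $R_\alpha/(\pi_i)$-scheme has a point above the generic point. It is trivial at all primes not containing $h$ by smoothness. By the excellent case it has a rational section. This section is defined on all of $R_\alpha[1/h]$, since rational sections of Abelian schemes over regular bases are defined everywhere \cite[\S8.4, Corollary~6]{BLR}. Pulling it back to $R[1/h]$ gives $\xi = 0$.
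\end{proof}

\section{Arbitrary reduction}

In this section, $K$ is a finitely generated extension of a field $k$ of characteristic $p \geq 0$, and $A/K$ is any Abelian variety of dimension $g \geq 1$. \emph{If $k$ is infinite and $p>0$, all Tate-Shafarevich groups are replaced by their prime-to-$p$ parts.} A \textbf{model} of $K$ is a normal integral projective $k$-scheme with function field $K$. The models form a directed set. If $X'$ dominates $X$, then
\begin{equation}\label{eq:chain}
 \Sha(A/X) \subseteq \Sha(A/X') \subseteq \Sha^{(1)}(A/X') \subseteq \Sha^{(1)}(A/X).
\end{equation}
Put
\[
 \Sha^{val}(A/K) = \bigcup_X \Sha(A/X), \qquad \Sha^{div}(A/K) = \bigcap_X \Sha^{(1)}(A/X),
\]
and $\Delta(A/K) = \Sha^{div}(A/K)/\Sha^{val}(A/K)$. For $k$ finite, Ertl, Keller and Qin \cite{EKQ} define a Tate-Shafarevich group by means of all discrete valuations of $K$. It lies between these two groups.

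\begin{theorem}\label{thm:general}
(a) The group $\Delta(A/K)$ is finite. There is a model $X_0$ such that $\Sha(A/X) = \Sha^{val}(A/K)$ and $\Sha^{(1)}(A/X) = \Sha^{div}(A/K)$ for all models $X$ dominating $X_0$.

(b) If a prime $\ell \neq p$ divides the order of $\Delta(A/K)$, then $\ell \leq g+1$.

(c) Let $k$, $g$ and a prime $\ell \neq p$ with $\ell \leq g+1$ be given. Then there are a field $K$ of transcendence degree $2$ over $k$ and an Abelian variety $A/K$ of dimension $g$ such that $\ell$ divides the order of $\Delta(A/K)$. In particular, \eqref{eq:purity} fails on every model of $K$.
\end{theorem}

The three parts are proved in the next three subsections.

\subsection{Finiteness of the index}

The first two lemmas are well known. The second is a variant of Gabber's lemma.

\begin{lemma}\label{lem:flatten}
Let $K'/K$ be finite and $X'$ a model of $K'$. Then there is a model $X$ of $K$ such that $X_{K'}$ dominates $X'$. In particular, restriction maps $\Sha^{div}(A/K)$ into $\Sha^{div}(A/K')$.
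\end{lemma}
\begin{proof}
Passing to a higher model $X'$, we may assume that it maps to a model of $K$. After a blow-up of the latter, the strict transform of $X'$ is flat \cite[Th\'eor\`eme~5.2.2]{RG}, hence finite. Now normalise both schemes. For the last claim, note that $X_{K'} \to X$ sends points of codimension $1$ to points of codimension $1$, and use \eqref{eq:chain}.
\end{proof}

\begin{lemma}\label{lem:level}
Let $N \geq 3$ be invertible in $k$ and $L = K(\mu_N,A[N])$. Then $A_L$ extends to a semi-Abelian scheme over some model of $L$.
\end{lemma}
\begin{proof}
By Zarhin's trick, $A' = (A \times A^\vee)^4$ has a principal polarisation. It has a level-$N$ structure over $L$. The corresponding moduli space has a compactification which is a proper algebraic space, and over it the universal Abelian scheme extends to a semi-Abelian scheme \cite[Chapter~IV, \S6]{FC}. By Chow's lemma, the classifying map extends to a model of $L$, so $A'$ extends to a semi-Abelian scheme over this model. The projector onto the first factor extends as well \cite[Proposition~I.2.7]{FC}. It cuts out a direct factor with generic fibre $A_L$.
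\end{proof}

For Abelian schemes over proper varieties over finite fields, the next statement is proved for $\Sha(A/X)$ in \cite{Kel22}, by a similar d\'evissage to groups of prime order.

\begin{lemma}\label{lem:torsion}
Let $X$ be a model and $\ell$ a prime. Assume that $k$ is finite, or that $k$ is separably closed and $\ell \neq p$. Then $\Sha^{(1)}(A/X)[\ell]$ is finite.
\end{lemma}
\begin{proof}
For an isogeny $\psi\colon A' \to A''$ over $K$, let $S_\psi \subseteq \HH^1(K,\ker\psi)$ be the group of classes which come from $A''(K_x^{nr})$ for all $x \in X^{(1)}$. It surjects onto the kernel of $\psi$ on $\Sha^{(1)}(A'/X)$. If $\psi$ extends to an isogeny of Abelian schemes over a regular dense open $U \subseteq X$, then $S_\psi$ comes from $\HH^1(U,\ker\psi)$ by Lemma~\ref{lem:flatpurity}. For $\ell \neq p$, the group $\HH^1(U,A[\ell])$ is finite, and we are done.

Let $k$ be finite and $\ell = p$. We may replace $K$ by a finite Galois extension $L$ and $X$ by $X_L$: the kernel of restriction is $\HH^1(\Gal(L/K),A(L))$, which is finite because $A(L)$ is finitely generated. So we may assume that $[p]$ is a composite of isogenies with kernels $\mu_p$, $\alpha_p$ or $\Z/p$. After extending the constants, a general linear projection gives a finite generically \'etale morphism $\rho\colon X \to \PP^d_k$. It suffices to show that $S_\psi$ is finite for each of these isogenies $\psi$.

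If $\ker\psi = \mu_p$, use that $\HH^1(U,\mu_p)$ is finite. This holds since $\Ocal(U)^\times$ and $\operatorname{Pic}(U)$ are finitely generated, see \cite{Kahn}.

Otherwise $\ker\psi$ is the kernel of $z \mapsto z^p - \varepsilon z$ on $\mathbf{G}_a$, with $\varepsilon \in \{0,1\}$. Embed $A''$ in a projective space with coordinates $w_i$. Over the chart $w_i \neq 0$, the torsor $A' \to A''$ is given by $z^p - \varepsilon z = f_i$, where $f_i$ is a polynomial in the $w_j/w_i$. Let $\mathscr{J} \subset K$ be the coherent $\Ocal_X$-module generated by the coefficients of the $f_i$. A point of $A''(K_x^{nr})$ has integral coordinates in one of the charts. So over $K_x^{nr}$, every class in $S_\psi$ is represented by an element of $\mathscr{J}\Ocal_{X,x}^{sh}$.

Let $b_1,\dots,b_m$ be a basis of $K$ over $K_0 = k(\PP^d)$. By separability, the $b_i^p$ are also a basis. Write $\varepsilon b_j = \sum_i a_{ij}b_i^p$. With respect to these two bases, $z \mapsto z^p - \varepsilon z$ becomes
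\[
 \Psi\colon (z_i)_i \mapsto \Big(z_i^p - \sum_j a_{ij}z_j\Big)_i .
\]
Choose an effective divisor $D$ on $\PP^d$ such that all $a_{ij}$ are sections of $\Ocal((p-1)D)$ and $\rho_*\mathscr{J} \subseteq \bigoplus_i \Ocal(pD)b_i^p$. Then $\Psi$ is a finite flat surjective homomorphism of vector groups $\Ocal(D)^m \to \Ocal(pD)^m$ over $\PP^d$. Let $H$ be its kernel.

For every separable algebraic extension $F/K_0$, both $\HH^1(F,H)$ and $\HH^1(K \otimes_{K_0} F,\ker\psi)$ equal $F^m/\Psi(F^m)$. So $S_\psi \subseteq \HH^1(K_0,H)$. By the choice of $D$, its elements are integral at all codimension-$1$ points of $\PP^d$. By Lemma~\ref{lem:flatpurity}, they come from $\HH^1(\PP^d,H)$. This group is finite, since $\HH^0(\PP^d,\Ocal(pD))$ and $\HH^1(\PP^d,\Ocal(D))$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(a)]
By Lemma~\ref{lem:level} and de Jong's theorem \cite[Theorem~4.1]{dJ}, there is a finite extension $K'/K$ with a regular model $X'$ over which $A$ extends to a semi-Abelian scheme. By Lemma~\ref{lem:flatten}, choose a model $X$ of $K$ such that $X_{K'}$ dominates $X'$. Theorem~\ref{thm:semiabelian} for $X'$ and \eqref{eq:chain} give $\Sha^{(1)}(A/X_{K'}) = \Sha(A/X_{K'})$. By Lemma~\ref{lem:basic}\,(c), the degree $[K':K]$ kills
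\[
 Q := \Sha^{(1)}(A/X)/\Sha(A/X).
\]
If $k$ is finite, the primary parts of $Q$ are cofinitely generated by Lemma~\ref{lem:torsion}, so $Q$ is finite. If $k$ is infinite, let $\bar X$ be a connected component of $X \times_k k^{sep}$. It surjects onto $X$ and has the same strict Henselisations. So $Q$ injects into the corresponding quotient for $\bar X$, and $Q$ is again finite by Lemma~\ref{lem:torsion}.

Thus only finitely many groups occur in \eqref{eq:chain} for the models dominating $X$, and both monotone families become constant.
\end{proof}

\subsection{The primes dividing the index}

We first treat a local situation in which semi-Abelian reduction is lost only along one regular divisor.

\begin{proposition}\label{prop:onebranch}
Let $R$ be a complete regular local ring with separably closed residue field, and $t_1,\dots,t_r$ part of a regular system of parameters. Let $A$ be an Abelian variety of dimension $g$ over $F = \Quot(R)$, and $\ell > g+1$ a prime invertible in $R$. Assume that $A$ extends to an Abelian scheme over $U = \Spec R[1/(t_1\cdots t_r)]$ and to a semi-Abelian scheme over $R' = R[t_1^{1/\ell}]$. Then $\Sha^{(1)}(A/R) = 0$.
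\end{proposition}
\begin{proof}
The ring $R'$ is regular. By Proposition~\ref{prop:local} and Lemma~\ref{lem:basic}\,(c), the group $\Sha^{(1)}(A/R)$ is killed by $\ell$. We show that it is also divisible.

\textbf{Step 1: Translation into group cohomology.}
Let $M = A(F^{sep})[\ell^\infty]$. For $x$ of codimension $1$, one has $A(F_x^{nr}) \otimes \Q_\ell/\Z_\ell = 0$, since the points of the identity component of the N\'eron model form an $\ell$-divisible subgroup of finite index. By the Kummer sequence, $\Sha^{(1)}(A/R)$ is therefore a quotient of
\[
 \Sigma := \ker\Big(\HH^1(F,M) \to \prod_{x \in (\Spec R)^{(1)}} \HH^1(F_x^{nr},M)\Big).
\]
By Zariski-Nagata purity, $\Sigma \subseteq \HH^1(\pi_1(U),M)$. In (D3) over $R'$, the groups $\tilde G[\ell^n]$ and $Y/\ell^nY$ are constant. Hence
\begin{equation}\label{eq:unipotent}
 (\gamma-1)(\gamma'-1)M = 0 \quad\text{for all $\gamma,\gamma' \in \pi_1(U)$ fixing $t_1^{1/\ell}$.}
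\end{equation}
So the action on $M$, and every cocycle, factors through the maximal pro-$\ell$ quotient $I$ of $\pi_1(U)$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, $I$ is a free $\Z_\ell$-module with a basis $e_1,\dots,e_r$, where $e_i$ generates the inertia group at $t_i$. Thus $\Sigma$ consists of the classes of the continuous cocycles $c\colon I \to M$ with $c(e_i) \in M_i := (e_i-1)M$ for all $i$.

\textbf{Step 2: For $i \geq 2$, the group $M_i$ is divisible and fixed by $I$.}
Let $I' \subset I$ be the subgroup of index $\ell$ fixing $t_1^{1/\ell}$. It contains $e_i$. The group $M_i$ is the image of the $I$-stable subspace $W_i = (e_i-1)V_\ell A$ of the rational Tate module. By \eqref{eq:unipotent}, one has $(e_i-1)^2 = 0$, so $\dim W_i \leq g < \ell-1$. Again by \eqref{eq:unipotent}, $I'$ acts trivially on $W_i$. A non-trivial $\Q_\ell$-representation of $I/I' \cong \Z/\ell$ has dimension $\geq \ell-1$. So $I$ acts trivially on $W_i$.

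\textbf{Step 3: $\Sigma$ is divisible.}
Let $(m_i) \in \prod_{i \geq 2}M_i$. The homomorphism $I \to M^I$ with $e_1 \mapsto 0$ and $e_i \mapsto m_i$ is a cocycle with class in $\Sigma$. Conversely, every class in $\Sigma$ is represented by a cocycle with $c(e_1) = 0$, and a cocycle is determined by its values on the $e_i$. So $\Sigma$ is a quotient of the divisible group $\prod_{i \geq 2}M_i$.
\end{proof}

We say that a class is trivial at a valuation ring $V$ of $K$ if it is trivial at the closed point of $\Spec V$.

\begin{lemma}\label{lem:valuations}
A class which is trivial at every valuation ring of $K$ containing $k$ lies in $\Sha^{val}(A/K)$.
\end{lemma}
\begin{proof}
Such a ring $V$ is the filtered union of the local rings at its centres on the models, and $V^{sh}$ is the colimit of their strict Henselisations. So the class is trivial at the centre of $V$ on some model. By Lemma~\ref{lem:basic}\,(a), the same model works for an open neighbourhood of $V$ in the Riemann-Zariski space. By quasi-compactness, one model works for all $V$. Every point of this model is the centre of some $V$.
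\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(b)]
Let $\ell > g+1$, $\ell \neq p$, and let $\xi \in \Sha^{div}(A/K)$ have $\ell$-power order. By Lemma~\ref{lem:valuations}, it suffices to derive a contradiction from the assumption that $\xi$ is non-trivial at a valuation ring $V \supseteq k$. If $K'/K$ is finite of degree prime to $\ell$, then $\xi_{K'}$ lies in $\Sha^{div}(A/K')$ by Lemma~\ref{lem:flatten}, and it is non-trivial at some extension of $V$ by Lemma~\ref{lem:basic}\,(c). So we may freely make such extensions.

\textbf{Step 1: Reduction to a cyclic cover.}
Note that $\ell$ is odd. Choose a prime $N \geq 3$, $N \neq p$, which is a primitive root modulo $\ell^2$. The order of $\mathrm{GL}_{2g}(\Z/N)$ is a power of $N$ times $\prod_{i=1}^{2g}(N^i-1)$. As $2g < 2(\ell-1)$, only a factor with $i = \ell-1$ can be divisible by $\ell$, and it is not divisible by $\ell^2$. Adjoin $\mu_\ell$ and $\mu_N$, and pass to the fixed field of an $\ell$-Sylow subgroup of $\Gal(K(A[N])/K)$. Then $K(A[N]) = K(f^{1/\ell})$ for some $f \in K^\times$.

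By Lemmas~\ref{lem:flatten} and~\ref{lem:level}, there is a model $X$ such that
\begin{equation}\label{eq:cover}
 \text{$A$ extends to a semi-Abelian scheme over the normalisation of $X$ in $K(f^{1/\ell})$.}
\end{equation}
This property is inherited by every normal alteration of $X$. By Gabber's theorem \cite[Theorem~2.1]{IT}, after an alteration of degree prime to $\ell$, the model $X$ is regular and there is a strict normal crossings divisor outside of which $A$ has good reduction and $f$ is a unit. Let $t_1,\dots,t_r$ be local equations of its components through the centre $x$ of $V$. Then $f$ is a unit at $x$ times $\prod_i t_i^{a_i}$.

\textbf{Step 2: One can assume that at most one $a_i$ is prime to $\ell$.}
Suppose $a_1$ and $a_2$ are prime to $\ell$. Choose $m \geq 1$ with $\ell \mid ma_1+a_2$. Then $m$ is prime to $\ell$, and we adjoin $s = t_1^{1/m}$. The new local ring is $\Ocal_{X,x}[s]$. It is regular, and $s,t_2,\dots,t_r$ are part of a regular system of parameters.

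Blow up the closure of $\{s = t_2 = 0\}$ and normalise. At the new centre of $V$, the model is regular and the boundary has strict normal crossings. The order of $f$ along the exceptional divisor is $ma_1+a_2$, and the strict transforms of $\{s=0\}$ and $\{t_2=0\}$ do not both pass through the centre. So the number of exponents prime to $\ell$ has dropped, and we conclude by induction.

\textbf{Step 3: Conclusion.}
Let $R$ be the completion of $\Ocal_{X,x}^{sh}$. Its units are $\ell$-th powers. If all $a_i$ are divisible by $\ell$, then $A$ extends to a semi-Abelian scheme over $R$ by \eqref{eq:cover}. If only $a_1$ is prime to $\ell$, it does so over $R[t_1^{1/\ell}]$. By Proposition~\ref{prop:local} or Proposition~\ref{prop:onebranch}, one has $\Sha^{(1)}(A/R) = 0$. By Lemma~\ref{lem:completion}, $\xi$ is trivial at $x$, hence at $V$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:p}
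Let $k$ be finite and $p > 2g+1$. If $N \geq 3$ is a prime which is a primitive root modulo $p$, then $L = K(\mu_N,A[N])$ has degree prime to $p$ over $K$. If every model of $L$ is dominated by a regular one, one can take $K' = L$ in the proof of (a), and then $\Delta(A/K)[p^\infty] = 0$. By \cite{CP}, this applies if $K$ has transcendence degree $\leq 3$. We do not know whether the bound $g+1$ holds for $p$.
\end{remark}

\subsection{Optimality}

For $\ell = 2$, the following construction is a global version of the collision $I_a + I_0^*$ of \cite[\S3]{DG}.

\begin{proof}[Proof of Theorem~\ref{thm:general}\,(c)]
Taking products with elliptic curves, we may assume $g = \ell-1$.

\textbf{Step 1: The construction.}
We first find a function field $K_0 \supseteq \mu_\ell$ in one variable over $k$, an elliptic curve $E/K_0$ with constant $E[\ell]$, an embedding $\mu_\ell \hookrightarrow E$ and an element $t \in K_0^\times$ such that:
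\begin{itemize}
\item[(i)] there is a place of $K_0$ at which the order of $t$ is prime to $\ell$;
\item[(ii)] over the completion at every such place, $E$ is a Tate curve and $\mu_\ell \hookrightarrow E$ is induced by $\mu_\ell \subset \mathbf{G}_m$.
\end{itemize}
Start with an elliptic curve with transcendental $j$-invariant. After a finite extension, $E[\ell]$ is constant and $E$ has split multiplicative reduction at some place $v_0$. The Tate uniformisation at $v_0$ gives the embedding. Let $t$ be a uniformiser at $v_0$. Choose $h$ with value $1$ at $v_0$ and with simple zeros at all other zeros and poles of $t$. After adjoining $h^{1/\ell}$, the places in (i) are exactly those above $v_0$, so (i) and (ii) hold.

Let $K = K_0(s)$ with $s$ an indeterminate, $L = K(s^{1/\ell})$ and
\[
 A = \ker\big(\operatorname{Tr}\colon \operatorname{Res}_{L/K}E \to E\big).
\]
This is a form of $E^{\ell-1}$, and it contains $E[\ell]$ diagonally. Let $\xi \in \HH^1(K,A)[\ell]$ be the image of the Kummer class of $t$ under $\mu_\ell \to E[\ell] \to A$.

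\textbf{Step 2: $\xi \in \Sha^{div}(A/K)$.}
Let $x$ be a codimension-$1$ point of a model and $F$ the completion of $K_x^{nr}$. By Lemma~\ref{lem:completion}, it suffices to show $\xi_F = 0$. Elements of valuation $0$ in $F$ are $\ell$-th powers, so this is clear if $\ell$ divides the valuation of $t$. Otherwise $F$ contains the completion of $K_0$ at a place as in (i). Let $T^1$ be the norm-one torus of $L \otimes_K F$ over $F$. By (ii), $\mu_\ell \to A(F^{sep})$ factors through a Galois equivariant map $T^1(F^{sep}) \to A(F^{sep})$. So $\xi_F$ comes from
\[
 \HH^1(F,T^1) = F^\times/\mathrm{N}\big((L \otimes_K F)^\times\big).
\]
This group vanishes: $L \otimes_K F$ is split or totally ramified, so some uniformiser is a norm.

\textbf{Step 3: $\xi \notin \Sha^{val}(A/K)$.}
Let $O_0$ be the strict Henselisation of the valuation ring of a place as in (i). Put $F_0 = \Quot(O_0)$ and $F = F_0((s))$. Then $W = O_0 + sF_0[[s]]$ is a strictly Henselian valuation ring of $F$, and $\Spec W$ maps to every model of $K$. By Lemma~\ref{lem:basic}\,(b), it suffices to show $\xi_F \neq 0$.

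Let $F_1 = F_0(t^{1/\ell})$, $F' = F_1((s))$ and $\Gamma = \Gal(F'/F) \cong \Z/\ell$. The class $\xi_F$ is inflated from a non-zero homomorphism $\Gamma \to E[\ell] \subseteq A(F')$. The group $A(F')$ consists of the points of trace $0$ in $E(F_1[[s^{1/\ell}]])$. Reduction modulo $s^{1/\ell}$ turns the trace into multiplication by $\ell$, so it gives a $\Gamma$-equivariant retraction $A(F') \to E[\ell]$. Hence
\[
 \operatorname{Hom}(\Gamma,E[\ell]) \to \HH^1(\Gamma,A(F')) \hookrightarrow \HH^1(F,A)
\]
is injective, and $\xi_F \neq 0$.
\end{proof}

Finally, we explain why Theorem~\ref{thm:general}\,(a) is restricted to sufficiently high models. Let $u,v$ be affine coordinates on $\PP^2_k$, and let $t = v/u$ be the projection from the origin. Let $A_0$ be an Abelian variety over $k(t)$ and $A$ its base change to $K = k(u,v)$.

\begin{proposition}\label{prop:plane}
Pullback gives a homomorphism
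\[
 \Sha(A_0/\PP^1) \to \Sha^{(1)}(A/\PP^2)/\Sha(A/\PP^2),
\]
which is injective if $k$ is algebraically closed and has finite kernel if $k$ is finite. In particular, if the right hand side is finite for all finite fields $k$ and all $A_0$, then every Abelian variety over a global function field has finite Tate-Shafarevich group.
\end{proposition}
\begin{proof}
The projection is a morphism outside the origin, so the map is defined. If the pullback of a torsor is trivial at the origin, it has a point over $\Quot(\bar k[[u,v]]) \subseteq \bar k(t)((u))$. By properness, the torsor then has a point over $\bar k(t)$. So the kernel is contained in $\HH^1(k,A_0(\bar k(t)))$.

By the Lang-N\'eron theorem, $A_0(\bar k(t))$ is an extension of a finitely generated group by the $\bar k$-points of an Abelian variety over $k$. For $k$ finite, the former has finite $\HH^1$, and the latter has trivial $\HH^1$ by Lang's theorem. For the last claim, note that $\Sha(A_0/\PP^1)$ contains the classical Tate-Shafarevich group, and use Weil restriction along a separable map to $\PP^1$.
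\end{proof}

\begin{remark}
Let $k = \mathbf{C}$ and let $A_0$ be the generic fibre of an elliptic K3 surface with a section and only nodal singular fibres. Then $\Sha(A_0/\PP^1)$ is the Brauer group of the surface \cite[Corollary~1.17]{DG}, which is infinite. So the index on $\PP^2$ is infinite, although $A$ is semistable at every point of codimension $1$. The hypothesis of Theorem~\ref{thm:semiabelian} therefore cannot be weakened to semistability in codimension $1$.
\end{remark}

{\small
\begin{thebibliography}{EGAIII}
\bibitem[BLR90]{BLR} \textsc{Bosch}, S.; \textsc{L\"utkebohmert}, W. and \textsc{Raynaud}, M.: \emph{N\'eron models.} Springer 1990.
\bibitem[B\v{C}S25]{BCS} \textsc{Bouthier}, A.; \textsc{\v{C}esnavi\v{c}ius}, K. and \textsc{Scavia}, F.: \emph{Generically trivial torsors under constant groups.} arXiv:2505.00505.
\bibitem[\v{C}S24]{CS} \textsc{\v{C}esnavi\v{c}ius}, K. and \textsc{Scholze}, P.: \emph{Purity for flat cohomology.} Ann.\ of Math.\ \textbf{199} (2024), 51--180.
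\bibitem[CP09]{CP} \textsc{Cossart}, V. and \textsc{Piltant}, O.: \emph{Resolution of singularities of threefolds in positive characteristic II.} J.~Algebra \textbf{321} (2009), 1836--1976.
\bibitem[dJ96]{dJ} \textsc{de Jong}, A.\,J.: \emph{Smoothness, semi-stability and alterations.} Publ.\ Math.\ IH\'ES \textbf{83} (1996), 51--93.
\bibitem[DG94]{DG} \textsc{Dolgachev}, I. and \textsc{Gross}, M.: \emph{Elliptic three-folds I: Ogg-Shafarevich theory.} J.~Algebraic Geom.\ \textbf{3} (1994), 39--80.
\bibitem[EKQ]{EKQ} \textsc{Ertl}, V.; \textsc{Keller}, T. and \textsc{Qin}, Y.: \emph{Comparison of different Tate conjectures.} arXiv:2012.01337.
\bibitem[FC90]{FC} \textsc{Faltings}, G. and \textsc{Chai}, C.-L.: \emph{Degeneration of Abelian varieties.} Springer 1990.
\bibitem[IT14]{IT} \textsc{Illusie}, L. and \textsc{Temkin}, M.: \emph{Expos\'e X. Gabber's modification theorem (log smooth case).} Ast\'erisque \textbf{363--364} (2014).
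\bibitem[Kah06]{Kahn} \textsc{Kahn}, B.: \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique.} Bull.\ Soc.\ Math.\ France \textbf{134} (2006), 395--415.
\bibitem[Kel16]{Kel16} \textsc{Keller}, T.: \emph{On the Tate-Shafarevich group of Abelian schemes over higher dimensional bases over finite fields.} Manuscripta Math.\ \textbf{150} (2016), 211--245.
\bibitem[Kel22]{Kel22} \textsc{Keller}, T.: \emph{On the $p$-torsion of the Tate-Shafarevich group of abelian varieties over higher dimensional bases over finite fields.} J.~Th\'eor.\ Nombres Bordeaux \textbf{34} (2022); arXiv:2203.05798.
\bibitem[MB85]{MB} \textsc{Moret-Bailly}, L.: \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses.} C.~R.~Acad.\ Sci.\ Paris S\'er.~I \textbf{300} (1985), 489--492.
\bibitem[Mum72]{Mum} \textsc{Mumford}, D.: \emph{An analytic construction of degenerating abelian varieties over complete rings.} Compositio Math.\ \textbf{24} (1972), 239--272.
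\bibitem[Pop19]{Pop} \textsc{Popescu}, D.: \emph{On a question of Swan.} With an appendix by K.~\v{C}esnavi\v{c}ius. Algebr.\ Geom.\ \textbf{6} (2019), 716--729.
\bibitem[RG71]{RG} \textsc{Raynaud}, M. and \textsc{Gruson}, L.: \emph{Crit\`eres de platitude et de projectivit\'e.} Invent.\ Math.\ \textbf{13} (1971), 1--89.
\bibitem[Stacks]{Stacks} \emph{The Stacks project.} \texttt{https://stacks.math.columbia.edu}.
\bibitem[EGAIII]{EGAIII} \textsc{Grothendieck}, A. and \textsc{Dieudonn\'e}, J.: \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie.} Publ.\ Math.\ IH\'ES \textbf{11} (1961).
\bibitem[SGA1]{SGA1} \textsc{Grothendieck}, A.: \emph{Rev\^etements \'etales et groupe fondamental.} Lecture Notes in Math.\ \textbf{224}, Springer 1971.
\bibitem[SGA2]{SGA2} \textsc{Grothendieck}, A.: \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux.} North-Holland 1968.
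\end{thebibliography}
}
\end{document}
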